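\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
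\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Differential equations for $f$-vectors of GC-polytopes]{On the differential equations for the $f$-vectors of Gelfand-Cetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Cho, and Kim found a partial differential equation for the $f$-vectors of Gelfand-Cetlin polytopes with $s$ distinct parameters. Their equation needs $s-1$ auxiliary variables. We decide when auxiliary variables can be avoided. For $s\ge2$ and each $d$, the generating function of the $d$-dimensional faces satisfies a holonomic system in the original variables, and its ordinary version is algebraic exactly when $s+d\le3$. This solves open problem (1) of Gusev, Kiritchenko, and Timorin. In contrast, the generating function of the whole $f$-vectors satisfies no algebraic partial differential equation, linear or not.
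\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $\lambda_1\ge\dots\ge\lambda_n$ be real numbers taking $s$ distinct values, with multiplicities $\kk=(k_1,\dots,k_s)$. The \emph{Gelfand-Cetlin polytope}, or \emph{GC-polytope}, $\PP_\lambda$ is the set of real arrays $(u_{i,j})_{i,j\ge1,\ i+j\le n}$ such that
\[
u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j},\qquad\text{where } u_{i,n+1-i}:=\lambda_i .
\]
Its combinatorial type depends only on $\kk$, and its dimension is
\[
Q(\kk):=\sum_{i<j}k_ik_j .
\]
We write $f_d(\kk)$ for the number of its $d$-dimensional faces. If $\kk$ has zero entries we delete them, and the empty sequence corresponds to a point. Throughout, $n=|\kk|$, where $|\cdot|$ is the $\ell^1$-norm.

These polytopes arise in the representation theory of $GL_n$ and in the geometry of flag varieties. Their vertices were counted by Gusev, Kiritchenko, and Timorin \cite{GKT}. An, Cho, and Kim \cite{ACK}, and independently Melikhova \cite{Me}, found a recurrence for the whole $f$-vector, and Melikhova solved it for three one-parameter families. In this paper we study which differential equations the generating functions themselves satisfy.

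\subsection{Generating functions of $f$-vectors}
For $\xx=(x_1,\dots,x_s)$ put
\[
\Psi_{s,d}(\xx)=\sum_{\kk\in\Z_{\ge0}^s}f_d(\kk)\frac{\xx^\kk}{\kk!},\qquad
G_{s,d}(\xx)=\sum_{\kk\in\Z_{\ge0}^s}f_d(\kk)\,\xx^\kk ,
\]
where $\xx^\kk=\prod x_i^{k_i}$ and $\kk!=\prod k_i!$, and let
\[
\Psi_s(\xx;t)=\sum_{d\ge0}\Psi_{s,d}(\xx)\,t^d,\qquad \Theta_s(\xx;t)=\sum_{d\ge0}G_{s,d}(\xx)\,t^d .
\]
The main theorem of \cite{ACK} states that
\begin{equation}\label{eq:ACK}
\left.\Big(\partial_{x_1}\cdots\partial_{x_s}-\prod_{i=1}^{s-1}(\partial_{x_i}+\partial_{x_{i+1}}+t\,\partial_{y_i})\Big)
\Psi_{2s-1}(x_1,y_1,\dots,x_{s-1},y_{s-1},x_s;t)\right|_{\yy=0}=0 .
\end{equation}
At $t=0$ this is an equation for $\Psi_{s,0}$, first proved in \cite{GKT}. In general it is not closed: through the variables $y_i$ it involves polytopes with up to $2s-1$ distinct parameters. Thus it is not an equation for $\Psi_s$, nor for any $\Psi_{s,d}$ with $d\ge1$. The case $s=1$ is trivial, and we assume $s\ge2$.

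\subsection{Faces of a fixed dimension}
\begin{definition}
A power series in $\xx$ is \emph{D-finite}, or \emph{holonomic}, if for each $i$ it is annihilated by a nonzero operator in $\C[\xx][\partial_{x_i}]$. It is \emph{algebraic} if it is algebraic over $\C(\xx)$.
\end{definition}

Our first theorem replaces \eqref{eq:ACK}, in each dimension $d$, by a closed system of equations.

\begin{theorem}\label{thm:fixed}
Let $s\ge2$ and $d\ge0$.
\begin{enumerate}
\item The series $\Psi_{s,d}$ and $G_{s,d}$ are D-finite.
\item The series $G_{s,d}$ is algebraic if and only if $s+d\le3$.
\end{enumerate}
\end{theorem}

Part (1) comes from a determinantal formula for $f_d(\kk)$, given in Lemma~\ref{lem:det}.

\begin{example}\label{ex:alg}
There are three algebraic cases. The series $G_{3,0}$ is computed in \cite[Theorem 1.3]{GKT}, and
\[
G_{2,0}=\frac1{1-x_1-x_2},\qquad
G_{2,1}=\frac{1-x_1-x_2-\sqrt{(1-x_1-x_2)^2-4x_1x_2}}{2(1-x_1-x_2)^2}.
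\]
\end{example}

\subsection{Faces of all dimensions}
One would like a single closed equation for $\Psi_s$ that accounts for all $d$ at once. Our main theorem shows that there is none, even if one allows nonlinear equations, polynomial coefficients, and derivatives in $t$.

\begin{theorem}\label{thm:main}
For every $s\ge2$, the series
\[
\partial_{x_1}^{\alpha_1}\cdots\partial_{x_s}^{\alpha_s}\partial_t^{\alpha_{s+1}}\Psi_s(\xx;t),\qquad \alpha\in\Z_{\ge0}^{s+1},
\]
are algebraically independent over $\C(\xx,t)$. The same holds for $\Theta_s$.
\end{theorem}

So \eqref{eq:ACK} cannot be turned into an equation without auxiliary variables, and Theorem~\ref{thm:fixed}(1) cannot be made uniform in $d$. Substituting $t-1$ for $t$ gives the same conclusion for the $h$-polynomials studied in \cite{Me}.

\subsection{A problem of Gusev-Kiritchenko-Timorin}
Open problem (1) of \cite{GKT} asks whether $G_{4,0}$, denoted there by $G_4$, is algebraic. Theorem~\ref{thm:fixed} gives the answer.

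\begin{corollary}
For every $s\ge4$, the generating function $G_{s,0}$ of the numbers of vertices is D-finite but not algebraic.
\end{corollary}

The estimates behind Theorem~\ref{thm:main} also give the growth of the number of vertices for the complete flag variety. Let
\begin{equation}\label{eq:sigma}
\sigma(\rho)=\int_0^\rho\log\Big(2\cos\frac{\pi u}2\Big)\,du,\qquad A=\sigma(2/3)=0.32306\ldots .
\end{equation}
The number $A$ is the maximal entropy of lozenge tilings, see \cite{Ke}.

\begin{theorem}\label{thm:vertices}
If $\lambda_1>\dots>\lambda_n$, then $\PP_\lambda$ has $\exp\big(A\binom n2+O(n^{3/2})\big)$ vertices.
\end{theorem}

\begin{remark}
Open problem (2) of \cite{GKT} asks for equations for $f$-vectors and for modified $h$-vectors. We do not treat modified $h$-vectors. For $s\ge3$ we also do not decide whether fewer than $s-1$ auxiliary variables would suffice.
\end{remark}

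In Section~\ref{sec:ladder} we recall the description of faces from \cite{ACK} and prove Theorem~\ref{thm:fixed}(1). Section~\ref{sec:alg} proves Theorem~\ref{thm:fixed}(2). In Section~\ref{sec:growth} we estimate $f_d(\kk)$ for $d$ of order $n$ and prove Theorem~\ref{thm:vertices}. Section~\ref{sec:pde} proves Theorem~\ref{thm:main}.

\section{Ladder diagrams and D-finiteness}\label{sec:ladder}

\subsection{Networks}
We regard $\Z^2$ as a directed graph with edges $p\to p+(1,0)$ and $p\to p+(0,1)$. All paths are directed, and disjoint means vertex-disjoint. The \emph{level} of $(x,y)$ is $x+y$. For $\kk\in\Z^s_{\ge1}$ put
\[
a_i=k_1+\dots+k_i,\qquad b_i=n-a_i,\qquad v_i=(a_i,b_i)\qquad(0\le i\le s).
\]
We call $v_1,\dots,v_{s-1}$ the \emph{terminals}.

\begin{definition}
A \emph{network} of type $\kk$ is a union of paths from the origin to terminals that contains every terminal. Its \emph{dimension} is its cycle rank. A vertex of a network is a \emph{fork} if it has two outgoing edges, and a \emph{merge} if it has two incoming edges.
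\end{definition}

\begin{theorem}[An, Cho, and Kim \cite{ACK}]
The number $f_d(\kk)$ is the number of $d$-dimensional networks of type $\kk$.
\end{theorem}

The statement in \cite{ACK} includes $v_0$ and $v_s$ among the terminals. The two versions are equivalent. Adding the axis segments from the origin to $v_0$ and $v_s$ preserves the cycle rank, and it is undone by keeping only the edges from which one of $v_1,\dots,v_{s-1}$ can be reached.

\begin{lemma}\label{lem:cut}
A $d$-dimensional network has $d$ merges and $d+s-2$ forks. Let $D\subset\Z^2_{\ge0}$ be closed downwards and contain the origin and exactly $\tau$ terminals. Then at most $d+s-1-\tau$ edges of the network leave $D$. Equality holds if and only if $D$ contains all forks and no merge.
\end{lemma}

\begin{proof}
Every vertex except the origin has an incoming edge, so the cycle rank is the number of merges. At each vertex, out-degree minus in-degree equals
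\[
\mathbf 1_{\rm fork}-\mathbf 1_{\rm merge}+\mathbf 1_{\rm origin}-\mathbf 1_{\rm terminal}.
\]
Summing over all vertices gives the number of forks. No edge enters $D$, so summing over $D$ gives the number of edges leaving $D$.
\end{proof}

\subsection{A determinantal formula}
The edges of a network between two consecutive levels form a bipartite graph without isolated vertices. Call this step \emph{singular} if the graph is not a perfect matching. By Lemma~\ref{lem:cut}, there are at most $2d+s-2$ singular steps and at most $d+s-1$ vertices on each level.

Define a \emph{pattern} to be a sequence $B_1,\dots,B_q$ of bipartite graphs, with $0\le q\le 2d+s-2$ and edges labelled $0$ or $1$, such that:
\begin{itemize}
\item $B_p$ has vertex classes $\{1,\dots,r_{p-1}\}$ and $\{1,\dots,r_p\}$, has no isolated vertex, and is not a perfect matching;
\item $r_0=1$, $r_q=s-1$, all $r_p\le d+s-1$, and $\sum_p(\#E(B_p)-r_p)=d$.
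\end{itemize}
For fixed $s$ and $d$ there are finitely many patterns.

\begin{lemma}\label{lem:det}
For $\kk\in\Z^s_{\ge1}$ we have
\[
f_d(\kk)=\sum_{\rm patterns}\ \sum_{\ell,X,Y}\ \prod_{p=0}^q
\det\left(\binom{\ell_{p+1}-\ell_p-1}{X_{p+1,j}-Y_{p,i}}\right)_{i,j=1}^{r_p}.
\]
The inner sum is over integers $-1=\ell_0<\ell_1<\dots<\ell_{q+1}=n$ and strictly increasing sequences $X_p,Y_p$ $(1\le p\le q)$ in $\{0,\dots,n\}$, of lengths $r_{p-1},r_p$, such that $Y_{p,j}-X_{p,i}$ equals the label of each edge $(i,j)$ of $B_p$. Here $Y_0=(0)$ and $X_{q+1}=(a_1,\dots,a_{s-1})$.
\end{lemma}

\begin{proof}
Let the $p$th singular step go from level $\ell_p$ to level $\ell_p+1$. Let $X_p$ and $Y_p$ list the $x$-coordinates of the vertices on these levels, and let $B_p$ record the edges, with label $1$ for horizontal ones. Between singular steps a network is a family of disjoint paths with prescribed ends. These families are counted by the determinants \cite{GV}. Conversely, any such data give a graph in which every vertex above level $0$ has a predecessor and every vertex below level $n$ has a successor. This graph is a network with $d$ merges.
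\end{proof}

We use the following results of Lipshitz \cite{L1,L2}: rational power series are D-finite, and D-finite series are closed under sums, products, and Hadamard (coefficientwise) products. Combining these with the Gessel--Viennot determinant is a known method for staircase polygons with a puncture and their relatives, see \cite{GJ,AHM}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(1)]
The series $\Psi_{s,d}$ is the Hadamard product of $G_{s,d}$ with $e^{x_1+\dots+x_s}$, so we consider $G_{s,d}$. By induction on $s$ it suffices to treat the terms with $\kk\in\Z^s_{\ge1}$.

Expand the determinants in Lemma~\ref{lem:det}, and write each nonzero binomial coefficient as $\binom{u+u'}{u}$ with two new summation indices $u,u'\ge0$. We obtain a finite signed sum of series
\[
S(\xx)=\sum_{\kk,\bu}h(\kk,\bu)\xx^\kk .
\]
Here $h$ is the indicator function of a rational polyhedron, times a product of such binomial coefficients in disjoint pairs of coordinates of $\bu$. On the support of $h$ we have $0\le u_i\le|\kk|$ for all $i$.

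The lattice points of a rational polyhedron in the nonnegative orthant have a rational generating function. So do the products of binomial coefficients. Hence $H=\sum h(\kk,\bu)\xx^\kk\bw^\bu$ is D-finite. Put $W=\prod w_i$. The Hadamard product of $H\prod_i(1-w_i)^{-1}$ with $\prod_j(1-x_jW)^{-1}$ is $S(x_1W,\dots,x_sW)$, which is therefore D-finite. Specializing $\bw$ to a generic point in its equations shows that $S$ is D-finite.
\end{proof}

\section{Shifted tableaux and algebraicity}\label{sec:alg}

In this section we extract from $G_{s,d}$ a series in one variable that counts tableaux, and we show that this series is transcendental when $s+d\ge4$.

For $\mu=(\mu_1\ge\dots\ge\mu_m\ge1)$, consider the cells $(i,j)$ with $1\le j\le\mu_i$, ordered by the relations
\begin{equation}\label{eq:poset}
(i,j)<(i,j+1),\qquad (i,j+1)<(i+1,j)
\end{equation}
whenever both cells exist. Let $e(\mu)$ be the number of linear extensions. If the parts of $\mu$ are distinct, these are the standard tableaux of shifted shape $\mu$, and by the formula of Schur and Thrall \cite{Th},
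\begin{equation}\label{eq:thrall}
e(\mu)=\frac{|\mu|!}{\prod_i\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}.
\end{equation}

\begin{lemma}\label{lem:lead}
Fix $k_2,\dots,k_s\ge1$, and let $\mu=(b_1,\dots,b_1,b_2,\dots,b_{s-1})$, where $b_1$ occurs $d+1$ times. Then
\[
(1-x)^{|\mu|+1}\sum_{a\ge1}f_d(a,k_2,\dots,k_s)\,x^a
\]
is a polynomial in $x$. If $b_1\ge2$, its value at $x=1$ is $e(\mu)$.
\end{lemma}

\begin{proof}
Networks and Lemma~\ref{lem:cut} make sense for $k_1=0$ as well. In a network with $k_1=a$, call a column $x=c$ with $0\le c<a$ \emph{empty} if it contains no vertical edge. Contracting the horizontal edges that leave an empty column gives a network of the same dimension with $k_1=a-1$. The operation can be reversed once $c$ is known. Hence
\[
f_d(a,k_2,\dots,k_s)=\sum_{j\ge0}N_j\binom aj\qquad(a\ge1),
\]
where $N_j$ counts the $d$-dimensional networks with $k_1=j$ and no empty column.

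For $1\le y\le b_1$, apply Lemma~\ref{lem:cut} to the set of points of height less than $y$. It shows that at most $d+\#\{i:b_i\ge y\}=\#\{i:\mu_i\ge y\}$ vertical edges end at height $y$. So there are at most $|\mu|$ vertical edges, and $N_j=0$ for $j>|\mu|$. The series in the lemma is therefore a polynomial with value $N_{|\mu|}$ at $x=1$.

A network counted by $N_{|\mu|}$ has one vertical edge in each of the columns $0,\dots,|\mu|-1$ and no others, and all the above bounds are attained. By the cases $y=1$ and $y=b_1$, all forks have height $0$ and all merges have height $b_1$. Thus the network consists of a segment of the $x$-axis and $d+s-1$ paths leaving it, which are disjoint at heights $1,\dots,b_1-1$. One path ends at each of $v_2,\dots,v_{s-1}$, and the others end at $v_1$. A path that ends at $v_i$ lies to the right of all paths that go higher. So the $i$th path from the left has $\mu_i$ vertical edges.

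Label the cell $(i,j)$ by the column of the $j$th vertical edge of the $i$th path. The first relation in \eqref{eq:poset} says that the path is directed. The second says that paths $i$ and $i+1$ are disjoint and correctly ordered at height $j$. Conversely, if $b_1\ge2$, every linear extension defines such a network. Hence $N_{|\mu|}=e(\mu)$.
\end{proof}

We write $(b^m)$ for the shape with $m$ parts equal to $b$. Sun \cite{Su} found recurrences for $e(b^m)$ when $m=3$ or $b\in\{4,5\}$. We need the asymptotics for every fixed $m$, and we use the standard model of tableaux by order statistics.

\begin{lemma}\label{lem:strip}
For fixed $m\ge2$ and $b\to\infty$,
\[
e(b^m)\sim\frac{(mb)!}{(b!)^m}\,(4b)^{-\binom m2}\prod_{j=1}^{m-1}j! .
\]
\end{lemma}

\begin{proof}
Let $U_{i,1}<\dots<U_{i,b}$, for $1\le i\le m$, be $m$ independent sorted uniform samples from $(0,1)$. Then $e(b^m)(b!)^m/(mb)!$ is the probability of the event $\mathcal E$ that $U_{i,j+1}<U_{i+1,j}$ for all $i<m$ and $j<b$. Let $\nu_i$ be the number of $j$ with $U_{i,j}<1/2$. The $\nu_i$ are independent binomial variables, and they all lie strictly between $0$ and $b$ except with probability $O(2^{-b})$. In that case $\mathcal E$ forces $\nu_1>\dots>\nu_m$.

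Given such a $\nu$, the inequalities that compare a point below $1/2$ with a point above $1/2$ hold automatically. The points below $1/2$ must form a tableau of shifted shape $\nu$. Independently, the points above $1/2$, read in reverse, must form one of shifted shape $(b-\nu_m,\dots,b-\nu_1)$. By \eqref{eq:thrall} and symmetry,
\[
\Pr(\mathcal E)=\frac1{m!}\,\mathbb E\Big[\mathbf 1_{\{0<\nu_i<b\ \forall i\}}\prod_{i<j}\frac{(\nu_i-\nu_j)^2}{(\nu_i+\nu_j)(2b-\nu_i-\nu_j)}\Big]+O(2^{-b}).
\]
The product is at most $1$. Outside an event of superpolynomially small probability, $|\nu_i-b/2|\le b^{2/3}$ for all $i$, and then each denominator is $b^2(1+o(1))$. The moments of $(\nu_i-b/2)/\sqrt{b/4}$ converge to those of independent standard Gaussians $Z_i$. The lemma follows from the classical identity $\mathbb E\prod_{i<j}(Z_i-Z_j)^2=\prod_{j=1}^mj!$.
\end{proof}

We recall Flajolet's criterion \cite[Theorem D]{Fl}. If $\sum e_bw^b\in\Q[[w]]$ is algebraic and $e_b\sim C\beta^bb^\alpha$ with $C\ne0$, then $\alpha$ is not a negative integer and $C\,\Gamma(\alpha+1)$ is an algebraic number.

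\begin{proof}[Proof of Theorem~\ref{thm:fixed}(2)]
For $s=2$, a network of dimension $0$ is a path. A network of dimension $1$ is a path, followed by a staircase polygon, followed by a path. The generating function $P$ of staircase polygons by width and height satisfies the classical equation $P=(x_1+P)(x_2+P)$. This gives the formulas in Example~\ref{ex:alg}, and $G_{3,0}$ is algebraic by \cite{GKT}.

Now let $s+d\ge4$. Differentiating and setting a variable to zero both preserve algebraicity, and $G_{s,d}|_{x_s=0}=G_{s-1,d}$. So it suffices to treat $(s,d)=(4,0)$, $(3,1)$, and $(2,d)$ with $d\ge2$. Put $m=s+d-1$, and suppose that $G_{s,d}$ is algebraic. Then so is
\[
\sum_{b\ge1}R_b(x)y^b,\qquad R_b(x)=\sum_{a\ge1}f_d(a,1,\dots,1,b)\,x^a .
\]
The shape $\mu(b)$ given by Lemma~\ref{lem:lead} has size $mb+c$, with $c$ independent of $b$. Substituting $y=w(1-x)^m$, we see that
\[
\sum_{b\ge1}(1-x)^{mb+c+1}R_b(x)\,w^b\in\Q[x][[w]]
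\]
is algebraic. Take a polynomial equation for it that is not divisible by $1-x$, and set $x=1$. It follows that $\sum_{b\ge2}e(\mu(b))w^b$ is algebraic. We show that this is impossible in each case.

\textsl{CASE 1}: $(s,d)=(4,0)$. Here $\mu(b)=(b+2,b+1,b)$, and \eqref{eq:thrall} gives $e(\mu(b))\sim C\,27^bb^{-4}$ with $C>0$. This contradicts the criterion.

\textsl{CASE 2}: $(s,d)=(3,1)$. Here $\mu(b)=(b+1,b+1,b)$. This is $((b+1)^3)$ with its greatest cell removed, so $e(\mu(b))=e((b+1)^3)$. By Lemma~\ref{lem:strip} we again get $C\,27^bb^{-4}$ with $C>0$.

\textsl{CASE 3}: $s=2$ and $m=d+1\ge3$. Here $\mu(b)=(b^m)$. By Lemma~\ref{lem:strip} and Stirling's formula,
\[
e(b^m)\sim C_m\,\pi^{-(m-1)/2}\,m^{mb}\,b^{\alpha},\qquad \alpha=-\frac{m^2-1}2,
\]
where $C_m$ is a positive algebraic number. If $m$ is odd, then $\alpha$ is a negative integer. If $m$ is even, then $\Gamma(\alpha+1)$ is a nonzero rational multiple of $\sqrt\pi$. The criterion would then make $\pi^{(m-2)/2}$ algebraic, which is false for $m\ge4$.
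\end{proof}

\section{Growth of the numbers of faces}\label{sec:growth}

Put
\[
L(\kk)=\sum_{i=1}^{s-1}(k_i+k_{i+1})=b_1+a_{s-1}.
\]
We show that $\log f_d(\kk)$ reaches $AQ(\kk)$, to leading order, when $d$ reaches $L(\kk)/3$, and that the loss just below this threshold is at most quadratic. We use transfer matrices for disjoint paths, a standard tool in the theory of lozenge tilings.

Let $\K$ be a fixed compact subset of $\R^s_{>0}$. Implied constants may depend on $s$ and $\K$. Let $\Omega$ be the set of points of $\Z^2_{\ge0}$ that are coordinatewise at most some terminal. Every network lies in $\Omega$, and $\#\Omega=Q(\kk)+O(n)$.

\subsection{Upper bounds}
Let
\[
R(\alpha)=\int_0^1\log\max\big(1,|\alpha+e^{2\pi iu}|\big)\,du .
\]
We have $|1+e^{2\pi iu}|>1$ on a set of measure $2/3$, and there the $\alpha$-derivative of the integrand at $\alpha=1$ is $1/2$. By \eqref{eq:sigma} and dominated convergence,
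\begin{equation}\label{eq:R}
R(1)=A,\qquad R'(1)=1/3 .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\Pi$ be a finite set of points on levels $0,\dots,n$ that meets each level in consecutive points. Let $I,J\subset\Pi$ and $1/2\le\alpha\le1$. Give weight $\alpha$ to the edges of one direction and weight $1$ to the others. Then the total weight of the families of disjoint paths in $\Pi$ with starting set $I$ and ending set $J$ is at most $\exp(R(\alpha)\#\Pi+O(n))$. Paths of length zero are allowed, and the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\Pi_\ell$ be the part of $\Pi$ on level $\ell$, and let $T_\ell$ be the matrix of edge weights from $\Pi_\ell$ to $\Pi_{\ell+1}$. Let $\Lambda T_\ell$ be the induced map of exterior algebras, in the orthonormal bases indexed by subsets. Its entries are the minors of $T_\ell$, and these are the weights of the disjoint one-step transitions.

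Starting and ending the prescribed paths on a given level is a partial injection on subsets, so it has norm at most $1$. The total weight is an entry of the product of all these operators. Hence it is at most $\prod_\ell\|\Lambda T_\ell\|$.

Apart from zero rows, $T_\ell$ is a submatrix of a circulant matrix of order $w=\#\Pi_\ell+1$ whose eigenvalues have moduli $|\alpha+e^{2\pi ij/w}|$. Therefore
\[
\log\|\Lambda T_\ell\|\le\sum_{j=1}^w\log\max\big(1,|\alpha+e^{2\pi ij/w}|\big)=R(\alpha)\#\Pi_\ell+O(1),
\]
since this is a Riemann sum of a Lipschitz function.
\end{proof}

\begin{lemma}\label{lem:upper}\leavevmode
\begin{enumerate}
\item For all $\kk\in\Z^s_{\ge0}$ and $d\ge0$, we have $f_d(\kk)\le4^{n^2}$ and
\[
f_d(\kk)\le\exp\big(AQ(\kk)+O((n+d)\log(n+2))\big).
\]
\item For every $\eta>0$ there is $c>0$ such that, for large $N$, $\kk\in N\K$, and $d\le L(\kk)/3-\eta N$,
\[
f_d(\kk)\le\exp\big(AQ(\kk)-cN^2\big).
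\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Deleting the zero entries of $\kk$ does not change $Q$, so we may assume that $\kk$ is positive. The first bound holds because $\Omega$ has at most $2n^2$ edges.

Partition $\Omega$ into a bounded number of rectangles. From a network, delete the edges at forks and merges and the edges that join different rectangles. By Lemma~\ref{lem:cut} we delete $O(n+d)$ edges, and what remains is a family of $O(n+d)$ disjoint paths, each inside one rectangle. The deleted edges and the sets of starting and ending points can be chosen in $\exp(O((n+d)\log(n+2)))$ ways. Now apply Lemma~\ref{lem:transfer} with $\alpha=1$ to each rectangle.

(2) Let $M=\lfloor\delta N\rfloor$ with $\delta>0$ small. For $1\le i\le s-1$, consider the rectangles
\begin{align*}
H_i&=\{(x,y): a_i-M\le x<a_i,\ \ b_{i+1}<y\le b_i-M\},\\
V_i&=\{(x,y): a_{i-1}<x\le a_i-M,\ \ b_i-M\le y<b_i\}.
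\end{align*}
Their sizes add up to $M(L(\kk)-2(s-1)M)$. Mark the horizontal edges of the network that start in an $H_i$ and the vertical edges that start in a $V_i$. Each marked edge leaves one of the sets
\[
D_j=\{p\in\Z^2_{\ge0}:p+(j,j)\in\Omega\},\qquad1\le j\le M.
\]
By Lemma~\ref{lem:cut} there are at most $M(d+s-1)$ marked edges. Choose $\delta$ small in terms of $\eta$. Then one of these $2s-2$ rectangles, say $\Pi$, has at most $(1/3-\eta')\#\Pi$ marked edges of its own direction, where $\eta'>0$ does not depend on $N$.

To count the networks with a given $\Pi$, repeat the proof of (1) with a partition in which $\Pi$ is one of the rectangles. Inside $\Pi$, give weight $\alpha<1$ to the edges of the marked direction. The logarithm of the number of these networks is then at most
\[
AQ(\kk)+\#\Pi\cdot\big(R(\alpha)-A-(1/3-\eta')\log\alpha\big)+O(N\log N).
\]
By \eqref{eq:R} the bracket is negative for $\alpha$ slightly less than $1$. Since $\#\Pi$ is of order $N^2$, the claim follows.
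\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
Fix $0<\rho\le2/3$. For large $N$ and $\kk\in N\K$, there is $d\le\rho L(\kk)/2$ such that
\[
\log f_d(\kk)\ge\sigma(\rho)Q(\kk)-O(N^{3/2}).
\]
\end{lemma}

\begin{proof}
Let $\partial\Omega$ be the set of $p\in\Omega$ with $p+(1,1)\notin\Omega$. It is a staircase from $(0,b_1)$ to $(a_{s-1},0)$, and from each of its points a path inside $\partial\Omega$ leads to a terminal. Let $\Omega^\circ$ be the set of points of $\Omega\setminus\partial\Omega$ that are not on the axes.

Put $w=\lfloor\sqrt N\rfloor$ and $r=\lfloor\rho w\rfloor$. Consider the diagonal strips
\[
2wj<x-y\le2w(j+1),\qquad j\in\Z,
\]
that lie in the range $-b_1<x-y<a_{s-1}$. There are at most $L(\kk)/(2w)$ of them, and each has $w$ points on every level. In each strip, the levels whose $w$ points all lie in $\Omega^\circ$ are consecutive. Drop at most one of these levels so that the number of steps between them is even, and discard the strip if no step remains. The retained levels cover all but $O(wN)$ points of $\Omega$, so the total number of steps is $Q(\kk)/w-O(N)$.

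In each strip choose $r$ disjoint paths running through its retained levels. The one-step matrices are alternately $T$ and $T^{\mathsf T}$, where $T$ is the biadjacency matrix of a path on $2w$ vertices. Its singular values are $2\cos\frac{\pi j}{2w+1}$ for $1\le j\le w$. The number of choices over $2q$ steps is the sum of the entries of $(\Lambda^r(T^{\mathsf T}T))^q$. This is at least the norm of that matrix, namely
\[
\prod_{j=1}^r\Big(2\cos\frac{\pi j}{2w+1}\Big)^{2q}=\exp\big(2q\,(w\sigma(\rho)+O(1))\big).
\]
So altogether there are at least $\exp(\sigma(\rho)Q(\kk)-O(N^{3/2}))$ choices.

We turn each choice into a network. Extend the paths in both directions so that $x-y$ has period two beyond the last step and before the first. They remain disjoint and stay in their strips. Each of them enters $\Omega^\circ$ from a point on an axis and leaves it at a point of $\partial\Omega$. Keep the part between these two points. Join its start to the origin along the axis, and its end to a terminal along $\partial\Omega$. For large $N$ every terminal is reached, because the horizontal side of $\partial\Omega$ ending at it has length of order $N$.

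The resulting network determines the choice. Deleting from each path the edge by which it leaves $\Omega^\circ$ gives a forest. So the dimension is at most the number of paths, which is at most $\rho L(\kk)/2$. Some value of $d$ therefore accounts for a fraction at least $1/O(N)$ of the choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $\kk=(1,\dots,1)$, so that $Q(\kk)=\binom n2$ and $\Omega$ meets each level in consecutive points. A network of dimension $0$ has $n-2$ forks and no merge. The proof of Lemma~\ref{lem:upper}(1), with $\Omega$ as the only piece, gives $\log f_0(\kk)\le A\binom n2+O(n\log n)$.

For the lower bound, choose paths in strips as in Lemma~\ref{lem:lower}, with $N=n$ and $\rho=2/3$. They leave $\Omega^\circ$ on level $n-1$, and one more horizontal step takes them to distinct terminals. With the axis segments they form a tree. From each missing terminal in turn, walk left to the $y$-axis and then down, stopping at the first vertex of the current tree. This produces a network of dimension $0$. The original tree is recovered from this network and the set of terminals it originally contained. Hence $f_0(\kk)\ge2^{-n}\exp(A\binom n2-O(n^{3/2}))$.
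\end{proof}

\section{Algebraic partial differential equations}\label{sec:pde}

We linearize a hypothetical equation and find a coefficient in which one term dominates all the others. In one variable this method goes back to Maillet \cite{Ma}. Here our bounds on $\log f_d(\kk)$ are too coarse to compare neighbouring coefficients directly. We therefore work at a point where a smooth function touches $\log f_d(\kk)$ from above, a device borrowed from the theory of viscosity solutions.

\subsection{Notation}
Write $\zz=(\xx,t)$ and $\mm=(\kk,d)$, and let $\Phi=\sum c_\mm\zz^\mm$ be either $\Psi_s$ or $\Theta_s$. Put $c_\mm=0$ if $\mm$ has a negative entry. Since $0\le\log\kk!\le n\log(n+2)$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} hold with $c_{\kk,d}$ in place of $f_d(\kk)$. We write $\|\cdot\|$ for the Euclidean norm.

Given $\kappa\in\R^s_{>0}$, let $\K\subset\R^s_{>0}$ be a closed ball centred at $\kappa$, and put
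\[
\xi=A\,\nabla Q(\kappa),\qquad\text{that is,}\quad\xi_i=A(|\kappa|-\kappa_i)>0 .
\]

\subsection{A dominant coefficient}

\begin{lemma}\label{lem:touch}
There is a constant $C$, depending only on $\kappa$ and $\K$, with the following property. For every $\eta>0$, every sufficiently small $\epsilon>0$, and every sufficiently large $N$, there is $\mm=(\kk,d)$ such that:
\begin{enumerate}
\item $\|\kk-N\kappa\|\le C\sqrt\epsilon\,N$ and $\epsilon N/C\le L(\kk)/3-d\le\eta N$;
\item $\log c_\mm\ge AQ(\kk)-C\epsilon N^2$;
\item for all $l\in\Z$ and $\bg\in\Z^s$ with $|\bg|\le N/C$,
\[
c_{\kk-\bg,\,d-l}\le c_\mm\exp\big(-N\xi\cdot\bg-\epsilon Nl+C\sqrt\epsilon\,N|\bg|+C|\bg|^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Among the finitely many $(\kk,d)$ with $\kk\in N\K$ and $c_{\kk,d}>0$, let $\mm$ maximize
\[
W(\kk,d)=\log c_{\kk,d}-AQ(\kk)+\epsilon N\big(L(\kk)/3-d\big)-\|\kk-N\kappa\|^2 .
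\]
We first bound the maximum from below. Apply Lemma~\ref{lem:lower} to $\lfloor N\kappa\rfloor$ with $\rho=2/3-\zeta$. Since $\sigma'(2/3)=0$, we have $\sigma(\rho)\ge A-O(\zeta^2)$. Hence
\[
W(\mm)\ge\big(\epsilon\zeta L(\kappa)/2-O(\zeta^2)-o(1)\big)N^2 .
\]
Taking $\zeta$ to be a small fixed multiple of $\epsilon$, we get $W(\mm)\ge c_1\epsilon^2N^2$ for large $N$. Here $c_1>0$ depends only on $\kappa$.

Write $L(\kk)/3-d=uN$ at the maximum. Then $u$ is bounded above, and Lemma~\ref{lem:upper}(1) gives
\[
c_1\epsilon^2N^2\le W(\mm)\le\epsilon uN^2-\|\kk-N\kappa\|^2+O\big((1+|u|)N\log N\big).
\]
For large $N$ this forces $u\ge c_1\epsilon/2$ and $\|\kk-N\kappa\|^2=O(\epsilon N^2)$. Statement (2) follows from $W(\mm)>0$. If $\epsilon$ is small in terms of $\eta$, then (2) and Lemma~\ref{lem:upper}(2) give $u\le\eta$. This proves (1).

For (3), note that $\kk-\bg\in N\K$ if $C$ is large and $\epsilon$ is small. We may assume $c_{\kk-\bg,d-l}>0$. The inequality $W(\kk-\bg,d-l)\le W(\mm)$ reads
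\[
\log\frac{c_{\kk-\bg,d-l}}{c_\mm}\le A\big(Q(\kk-\bg)-Q(\kk)\big)-\epsilon Nl+\frac{\epsilon N}3L(\bg)+\|\kk-\bg-N\kappa\|^2-\|\kk-N\kappa\|^2 .
\]
Expanding the quadratic forms and using (1) gives (3).
\end{proof}

\begin{lemma}\label{lem:split}
Let $\K'\subset\R^s_{>0}$ be compact, and let $r\ge1$ and $\delta>0$. There is $c>0$ such that the following holds. If $\kappa^{(1)},\dots,\kappa^{(r)}\in\R^s_{\ge0}$ have sum $\kappa'\in\K'$ and $|\kappa^{(i)}|\le|\kappa'|-\delta$ for all $i$, then
\[
\sum_iQ(\kappa^{(i)})\le Q(\kappa')-c .
\]
\end{lemma}

\begin{proof}
We have $Q(\kappa')-\sum_iQ(\kappa^{(i)})=\sum_{i<i'}\sum_{p\ne q}\kappa^{(i)}_p\kappa^{(i')}_q$. At least two of the vectors are nonzero. So this sum vanishes only if all the vectors are supported on one common coordinate. That is impossible, because $\kappa'$ has $s\ge2$ positive coordinates. The lemma follows by compactness.
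\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vartheta^\alpha=\prod_i(z_i\partial_{z_i})^{\alpha_i}$. These operators and the $\partial^\alpha$ are related by an invertible triangular change of basis over $\C(\zz)$. So suppose, for a contradiction, that
\begin{equation}\label{eq:P}
P\big(\zz,(\vartheta^\alpha\Phi)_\alpha\big)=0
\end{equation}
for a nonzero polynomial $P(\zz,(U_\alpha)_\alpha)$. Choose $P$ of least total degree in the variables $U_\alpha$. Define polynomials $p_\jj$ in $\mm$ by
\begin{equation}\label{eq:lin}
\sum_\alpha\frac{\partial P}{\partial U_\alpha}\big(\zz,(\vartheta^\beta\Phi)_\beta\big)\,\mm^\alpha=\sum_{\jj=(\hh,l)}p_\jj(\mm)\,\zz^\jj .
\end{equation}
By minimality, not all $p_\jj$ are zero.

\medskip
\textsl{STEP 1: Choice of $\kappa$ and of the leading index.} For each nonzero $p_\jj$, write its homogeneous part of top degree as $(L(\kk)/3-d)^{e_\jj}q_\jj(\kk,d)$, where $q_\jj$ is not divisible by $L(\kk)/3-d$. Choose $\kappa\in\R^s_{>0}$ such that $q_\jj(\kappa,L(\kappa)/3)\ne0$ for all these $\jj$, and such that the coordinates of $\xi$ are linearly independent over $\Q$. Since $\nabla Q$ is an invertible linear map for $s\ge2$, these conditions exclude only countably many proper algebraic subsets.

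Among the $\jj=(\hh,l)$ with $p_\jj\ne0$, let $\jj_0=(\hh_0,l_0)$ minimize first $\xi\cdot\hh$ and then $l$. The coordinates of $\xi$ are positive and independent over $\Q$, so there is $c_0>0$ with
\begin{equation}\label{eq:gap}
\xi\cdot(\hh-\hh_0)\ge c_0(1+|\hh|)\qquad\text{whenever } p_{(\hh,l)}\ne0\text{ and }\hh\ne\hh_0 .
\end{equation}

We now fix a small $\delta>0$, then a small $\eta>0$, then a small $\epsilon>0$, and let $N\to\infty$. Let $\mm=(\kk,d)$ be given by Lemma~\ref{lem:touch}. By part (1) of that lemma, $\mm/N$ is close to $(\kappa,L(\kappa)/3)$, so $|q_{\jj_0}(\mm/N)|$ is bounded below. Also $(L(\kk)/3-d)/N\ge\epsilon/C$. Hence there is $c_2>0$, independent of $N$, such that
\begin{equation}\label{eq:nonzero}
|p_{\jj_0}(\mm)|\ge c_2\qquad\text{for large }N.
\end{equation}

\medskip
\textsl{STEP 2: The coefficient of $\zz^{\mm+\jj_0}$ in \eqref{eq:P}.} This coefficient is a sum of $N^{O(1)}$ terms. Each is a number of size at most $N^{O(1)}$ times a product
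\[
c_{\mm^{(1)}}\cdots c_{\mm^{(r)}},\qquad r\le\deg P,
\]
where $\sum_i\mm^{(i)}\le\mm+\jj_0$ coordinatewise, with a difference bounded in terms of $P$.

Call a term \emph{unbalanced} if one of its indices is $\mm+\jj_0-\jj$ with $\jj=(\hh,l)$ and $|\hh|\le\delta N$. For small $\delta$ such a factor is unique. By the Leibniz rule and \eqref{eq:lin}, the unbalanced terms with a given $\jj$ add up to
\[
p_\jj(\mm+\jj_0-\jj)\,c_{\mm+\jj_0-\jj}.
\]
For $\jj=\jj_0$ this is $p_{\jj_0}(\mm)c_\mm$. We show that everything else is exponentially smaller than $c_\mm$.

\medskip
\textsl{STEP 3: Unbalanced terms.} Let $\jj\ne\jj_0$ and $p_\jj\ne0$. The first bound in Lemma~\ref{lem:upper}(1), applied to the other factors, gives
\[
|p_\jj(\mm+\jj_0-\jj)|\le N^{O(1)}4^{|\hh|^2}.
\]
If $\hh=\hh_0$, then $l>l_0$, and Lemma~\ref{lem:touch}(3) gives $c_{\mm+\jj_0-\jj}\le e^{-\epsilon N}c_\mm$.

If $\hh\ne\hh_0$, apply Lemma~\ref{lem:touch}(3) with $\bg=\hh-\hh_0$. By \eqref{eq:gap} and $|\hh|\le\delta N$,
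\[
4^{|\hh|^2}c_{\mm+\jj_0-\jj}\le c_\mm\exp\Big(-c_0N(1+|\hh|)+\epsilon Nl_0+C'(\sqrt\epsilon+\delta)N(1+|\hh|)\Big),
\]
where $C'$ does not depend on $\delta$, $\epsilon$, or $N$. For small $\delta$ and $\epsilon$, the right-hand side is at most $e^{-c_0N/2}c_\mm$.

\medskip
\textsl{STEP 4: The remaining terms.} Write $\mm^{(i)}=(\kk^{(i)},d^{(i)})$. In a term that is not unbalanced, $|\kk^{(i)}|<|\kk+\hh_0|-\delta N$ for all $i$, while $\sum_i\kk^{(i)}=\kk+O(1)$. By Lemma~\ref{lem:split},
\[
\sum_iQ(\kk^{(i)})\le Q(\kk)-c_3N^2
\]
for large $N$, where $c_3>0$ depends on $\delta$ but not on $\epsilon$. Each $d^{(i)}$ is $O(N)$. So Lemma~\ref{lem:upper}(1) and Lemma~\ref{lem:touch}(2) give
\[
c_{\mm^{(1)}}\cdots c_{\mm^{(r)}}\le c_\mm\exp\big((C\epsilon-Ac_3)N^2+O(N\log N)\big).
\]
For small $\epsilon$ and large $N$ this is at most $e^{-N}c_\mm$.

\medskip
The coefficient in Step 2 is zero. Steps 3 and 4 therefore give
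\[
|p_{\jj_0}(\mm)|\,c_\mm\le N^{O(1)}e^{-cN}c_\mm
\]
for some $c>0$ independent of $N$. Since $c_\mm>0$, this contradicts \eqref{eq:nonzero} for large $N$.
\end{proof}

\end{document}
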